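\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{{\bf S}}
\newcommand{\Sxy}{\mathcal{S}_{x,y}}
\newcommand{\Sd}{\mathcal{S}'}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof of global estimates for HFB]{A short proof of the
global, uniform in $N$ estimates for the Hartree--Fock--Bogoliubov system
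with $\beta<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35Q55, 81}
\keywords{Hartree--Fock--Bogoliubov, Strichartz estimates, collapsing estimates}

\begin{abstract}
Chong, Dong, Grillakis, Machedon and Zhao obtained global Strichartz and
collapsing estimates, uniform in $N$, for the Hartree--Fock--Bogoliubov system
with potential $N^{3\beta}v(N^\beta x)$, $\beta<1$. We give a short proof of
their main theorem. The linear estimate is reduced to a bound on one divided
difference, with no frequency localization. The nonlinear system is then
estimated as a sequence of linear equations, with no continuity argument. As a
by-product, the pair part of the data need not be small.
\end{abstract}

\maketitle

\section{Introduction}

Consider a large number $N$ of Bosons in $\R^3$, with Hamiltonian
\begin{align*}
-\sum_{i=1}^N\Delta_{x_i}+\frac1N\sum_{i<j}V_N(x_i-x_j),
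\qquad V_N(x)=N^{3\beta}v(N^\beta x).
\end{align*}
The Hartree--Fock--Bogoliubov approximation describes their evolution by a
condensate $\phi(t,x)$ and a symmetric pair excitation kernel $k(t,x,y)$. The
equations come from \cite{GM2} and, independently, \cite{BBCFS}. Local
estimates uniform in $N$ were found in \cite{GM2017,GM2019}, and Sobolev bounds
uniform in time in \cite{CGMZ}. Global space-time estimates for all $\beta<1$
are due to Chong, Dong, Grillakis, Machedon and Zhao
\cite[Theorem 1.1]{CDGMZ}. Our purpose is to give a simpler proof of that
theorem.

Write $\circ$ for composition of kernels and
$\sh(k)=k+\frac1{3!}k\circ\bar k\circ k+\cdots$. The unknowns are
\begin{align*}
\Gamma_c=\bar\phi\otimes\phi,\quad
\Gamma_p=\frac1N\overline{\sh(k)}\circ\sh(k),\quad
\Lambda_c=\phi\otimes\phi,\quad
\Lambda_p=\frac1{2N}\sh(2k).
\end{align*}
Set $\Gamma=\Gamma_c+\Gamma_p$, $\Lambda=\Lambda_c+\Lambda_p$,
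$\rho(t,x)=\Gamma(t,x,x)$ and
\begin{align*}
\S=\frac1i\partial_t-\Delta_x-\Delta_y,\qquad
\S_\pm=\frac1i\partial_t-\Delta_x+\Delta_y .
\end{align*}
For $t>0$ the system reads
\begin{align}
\S\Lambda_c&=-\big((V_N*\rho)(x)\Lambda_c+(V_N\bar\Gamma_p)\circ\Lambda_c
+(V_N\Lambda_p)\circ\Gamma_c\big)_{symm},\label{eq1}\\
\S\Lambda_p+\frac{V_N}{N}\Lambda&=-\big((V_N*\rho)(x)\Lambda_p
+(V_N\bar\Gamma)\circ\Lambda_p+(V_N\Lambda)\circ\Gamma_p\big)_{symm},
\label{eq2}\\
\S_\pm\bar\Gamma_c&=-\big((V_N*\rho)(x)\bar\Gamma_c
+(V_N\bar\Gamma_p)\circ\bar\Gamma_c
+(V_N\Lambda_p)\circ\bar\Lambda_c\big)_{skew},\label{eq3}\\
\S_\pm\bar\Gamma_p&=-\big((V_N*\rho)(x)\bar\Gamma_p
+(V_N\bar\Gamma)\circ\bar\Gamma_p
+(V_N\Lambda)\circ\bar\Lambda_p\big)_{skew}.\label{eq4}
\end{align}
Here $V_NF$ is the kernel $V_N(x-y)F(x,y)$, while $F_{symm}=F(x,y)+F(y,x)$ and
$F_{skew}=F(x,y)-\bar F(y,x)$. We have written the last two equations for
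$\bar\Gamma$, following \cite{CGMZ}; our estimates do not see signs or
conjugations. We keep two conventions of \cite{CDGMZ}. For $t<0$ the four
kernels are continued as solutions of the free equations (those with $V_N=0$).
Also, solutions are smooth: they are continuous in time with values in a high
Sobolev space, with no uniformity in $N$. Smoothness serves only to make norms
over bounded time intervals finite.

The flow conserves $\tr\Gamma$ and the energy (see \cite{GM2})
\begin{align*}
E&=\tr\{\nabla_x\cdot\nabla_y\Gamma\}+\frac12\int V_N(x-y)\rho_2(x,y)\,dxdy,\\
\rho_2(x,y)&=|\Lambda(x,y)|^2+|\Gamma(x,y)|^2+\rho(x)\rho(y)
-2|\phi(x)|^2|\phi(y)|^2 .
\end{align*}
Our hypotheses on the potential and on the data are
\begin{align}
&v\in C_0^\infty\text{ is radial},\quad v\ge0,\quad \partial_rv\le0,
\label{Vhyp}\\
&\tr\Gamma(0)\le C_0,\quad E(0)\le C_0,\quad
\|\jb{\nabla_x}^\alpha\jb{\nabla_y}^\alpha\Lambda(0)\|_{L^2}\le C_0,
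\label{datahyp}
\end{align}
with $C_0$ independent of $N$. Apart from the conservation laws we quote one
fact about the system, which is also an input in \cite{CDGMZ}. It is the
interaction Morawetz estimate \cite[Proposition 3.4]{CGMZ}: under \eqref{Vhyp}
and the first two bounds in \eqref{datahyp},
\begin{align}
\|\rho\|_{L^2([0,\infty)\times\R^3)}\le C\quad\text{uniformly in }N.
\label{morawetz}
\end{align}

Call $(p,q)$ admissible if $\frac2p+\frac3q=\frac32$ and $2\le p\le\infty$.
Put $\nabla_{x+y}=\nabla_x+\nabla_y$ and
\begin{align*}
\|F\|_{\Sxy}=\sup_{(p,q)\text{ admissible}}
\big(\|F\|_{L^p(dt)L^q(dx)L^2(dy)}+\|F\|_{L^p(dt)L^q(dy)L^2(dx)}\big).
\end{align*}
Time ranges over $\R$ unless an interval is indicated.

\begin{theorem}\label{main}
Let $0<\beta<1$, and let $\alpha$ be any number such that
\begin{align}
\tfrac12<\alpha<1,\qquad \beta\big(\alpha+\tfrac12\big)<1.\label{alpha}
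\end{align}
Consider solutions of \eqref{eq1}--\eqref{eq4} satisfying \eqref{Vhyp} and
\eqref{datahyp}. Let $(\Lambda_*,\Gamma_*)$ be any one of
$(\Lambda_c,\Gamma_c)$, $(\Lambda_p,\Gamma_p)$, $(\Lambda,\Gamma)$. There are
$C$ and $N_0$, independent of $N$, with the following properties.

{\rm (i)} For $F=\Gamma_*$, $\nabla_{x+y}\Gamma_*$ and
$\jb{\nabla_{x+y}}^\alpha\Gamma_*$,
\begin{align}
\|F\|_{L^8(dt)L^\infty(d(x-y))L^{4/3}(d(x+y))}\le C.\label{apriori}
\end{align}

{\rm (ii)} For $N\ge N_0$ and $j=0$,
\begin{equation}\label{mainest}
\begin{aligned}
&\|\jb{\nabla_x}^\alpha\jb{\nabla_y}^\alpha|\nabla_{x+y}|^j\Lambda_*\|_{\Sxy}
+\|\jb{\nabla_x}^\alpha\jb{\nabla_y}^\alpha|\nabla_{x+y}|^j\Gamma_*\|_{\Sxy}\\
&+\|\jb{\nabla_{x+y}}^{\alpha+j}\Lambda_*\|_{L^2(dt)L^\infty(d(x-y))L^2(d(x+y))}\\
&+\||\partial_t|^{\frac14}|\nabla_{x+y}|^j\Lambda_*\|_{L^2(dt)L^\infty(d(x-y))L^2(d(x+y))}\\
&+\sup_{x-y}\||\nabla_{x+y}|^{\alpha+j}\Gamma_*\|_{L^2(dt\,d(x+y))}\le C.
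\end{aligned}
\end{equation}

{\rm (iii)} Suppose also that, for $1\le j\le j_0$ and
$F=\Lambda_c,\Lambda_p,\Gamma_c,\Gamma_p$,
\begin{align}
\|\jb{\nabla_x}^\alpha\jb{\nabla_y}^\alpha|\nabla_{x+y}|^jF(0)\|_{L^2}\le C_0.
\label{derivhyp}
\end{align}
Then \eqref{mainest} holds for $N\ge N_0$ and $1\le j\le j_0$, with $C$
depending on $j_0$.
\end{theorem}

\begin{remark}
Every $\alpha>\frac12$ close to $\frac12$ satisfies \eqref{alpha}, so this
contains \cite[Theorem 1.1]{CDGMZ}. Two hypotheses of that theorem have been
dropped: the bound $\||\nabla_x||\nabla_y|\Lambda(0)\|_{L^2}\le CN$, and the
smallness condition
$\|\jb{\nabla_x}^\alpha\jb{\nabla_y}^\alpha\Gamma_p(0)\|_{L^2}\le N^{-\epsilon_3}$.
In \cite[Theorem 1.1]{CDGMZ} the formulas are displayed for $\Lambda,\Gamma$
and then declared to apply to the condensate and pair parts. This covers the
hypothesis \eqref{derivhyp} as well, as is explicit in
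\cite[Theorem 7.3]{CDGMZ}, where (iii) is proved. Remark \ref{example} shows
that it has to.
\end{remark}

We now describe the difficulty and the way around it. Let $W=V_N/N$. To treat
$W\Lambda$ as a forcing term in the end-point Strichartz estimate, one measures
$W$ in $L^{6/5}$, and
\begin{align}
\|\jb\nabla^sW\|_{L^{6/5}}\lesssim N^{\beta(s+\frac12)-1}\qquad(s\ge0).
\label{Wsmall}
\end{align}
For $\beta$ near $1$ we can therefore afford $\alpha$ derivatives on $W$,
whereas the theorem asks for $2\alpha$. In \cite{CDGMZ} this is overcome by
truncating the potential in frequency, iterating over frequency shells, and
splitting the low frequency part of the solution into five pieces. The tools
are double square functions and a two-parameter Leibniz rule in rotated
coordinates. The nonlinear problem is then closed by a continuity argument that
keeps the pair part small. We replace these steps by three observations.

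First, the symbol of $\jb{\nabla_x}^\alpha\jb{\nabla_y}^\alpha$ is comparable
to the smaller of its two factors times the symbol of
$J=\jb{\Delta_x+\Delta_y}^{\alpha/2}$. After splitting the \emph{data} in two,
we may work with $J\jb{\nabla_x}^\alpha$, and the factor
$\jb{\nabla_x}^\alpha$ is affordable.

Second, $J$ can be exchanged for $T=\jb{\partial_t}^{\alpha/2}$, which commutes
with $W$. Indeed the two symbols agree on the characteristic set of $\S$, so
\begin{align*}
J-T=Q\,\S
\end{align*}
with a smoothing multiplier $Q$. Plancherel's theorem and Sobolev's inequality
are enough to estimate $Q$.

Third, the energy and \eqref{morawetz} control $\Gamma$ in \emph{either} slot
of the quadratic terms. Thus \eqref{eq1}, \eqref{eq2} form a linear system for
$\Lambda_c,\Lambda_p$ whose coefficients are already bounded in suitable
space-time norms. Once that system is estimated, the same is true of
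\eqref{eq3}, \eqref{eq4}.

\subsection{Earlier work and credits}
From \cite{CDGMZ} we take the norms, the idea of using derivatives in $t$ and
$x+y$, the Sobolev inequalities ``at an angle'', the remark that
$\jb{\nabla_x}^\alpha$ alone is perturbative, the proof of \eqref{apriori}, and
product estimates of the type \eqref{B1}, \eqref{B3}. The results closest to
our Proposition \ref{exchange} are \cite[Lemma 4.6, Proposition 4.7]{CDGMZ} and
above all Section 3 of Huang's paper \cite{Huang}, which treats $\beta=1$ and
$\alpha=\frac12$ for small $v$. In particular, Huang proves the
$\alpha=\frac12$ analogue of our bound for $JDF$, by dyadic decomposition.
Trading space derivatives for time derivatives in Schr\"odinger equations goes
back to Kato \cite{Kato} and, for fractional orders, Pecher \cite{Pecher}. The
equation for $\Lambda$ was viewed as a linear one in \cite{CGMZ}, where this
gave bounds growing like a power of $N$. The subdivision of the time axis is
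Bourgain's \cite{Bourgain}.

Proposition \ref{linGamma} and Lemma \ref{strichartz} are known, and we include
their proofs. No result of \cite{CDGMZ} or \cite{Huang} is assumed.

\section{Statement of the linear estimates}\label{statement}

From now on $\frac12<\alpha<1$, and implicit constants are independent of $N$.
Let $\Delta=\Delta_x+\Delta_y$ and
\begin{gather*}
A_x=\jb{\nabla_x}^\alpha,\qquad A_y=\jb{\nabla_y}^\alpha,\qquad A=A_xA_y,\\
R=\jb{\nabla_{x+y}}^\alpha,\qquad T=\jb{\partial_t}^{\alpha/2},\qquad
J=\jb{\Delta}^{\alpha/2}.
\end{gather*}
The variables dual to $t,x,y$ are $\tau,\xi,\eta$. We put $\zeta=\xi+\eta$ and
$\omega=|\xi|^2+|\eta|^2$, so that $\S$ has symbol $\tau+\omega$.

We abbreviate $L^q(dx)L^2(dy)$ to $L^q_xL^2$, and $L^q(dy)L^2(dx)$ to
$L^q_yL^2$. For $z\in\R^3$ let $f^z(y)=f(y+z,y)$, and let $\|f\|_{L^q_zL^r}$ be
the $L^q(dz)$ norm of $\|f^z\|_{L^r}$. Up to a constant, this is the norm of
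$L^q(d(x-y))L^r(d(x+y))$.

Forcing terms are measured in $\Sd$, the sum of the four spaces
\begin{align*}
L^{p'}_tL^{q'}_xL^2,\quad L^{p'}_tL^{q'}_yL^2,\qquad
(p,q)=\Big(\frac83,4\Big)\text{ or }
\Big(\frac4{1+\alpha},\frac6{2-\alpha}\Big).
\end{align*}
The linear theory uses only that these pairs are admissible with $2<p<\infty$.
Solutions are measured in
\begin{align*}
\|u\|_X&=\|Au\|_{\Sxy}+\|Ru\|_{L^2_tL^\infty_zL^2},\\
\|u\|_Y&=\|Au\|_{\Sxy}+\sup_z\||\nabla|^\alpha u^z\|_{L^2(dt\,dy)}.
\end{align*}
Let $h(t)$ be the characteristic function of $[0,\infty)$.

\begin{theorem}\label{linLambda}
There is $\delta=\delta(\alpha)>0$ with the following property. Let $W$ be a
Schwartz function on $\R^3$ with $\|\jb\nabla^\alpha W\|_{L^{6/5}}\le\delta$,
and let
\begin{align*}
\S u=h(t)\big(-W(x-y)u+G\big),\qquad u(0)=u_0.
\end{align*}
Then, with a constant depending only on $\alpha$,
\begin{align}
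\|u\|_X+\||\partial_t|^{\frac14}u\|_{L^2_tL^\infty_zL^2}
\lesssim\|Au_0\|_{L^2}+\|AG\|_{\Sd}.\label{linest}
\end{align}
\end{theorem}

By \eqref{alpha} and \eqref{Wsmall}, the theorem applies to $W=V_N/N$ for
$N\ge N_0$. This is the only condition on $N_0$.

\begin{proposition}\label{linGamma}
If $\S_\pm u=h(t)G$ and $u(0)=u_0$, then
$\|u\|_Y\lesssim\|Au_0\|_{L^2}+\|AG\|_{\Sd}$.
\end{proposition}

\section{Estimates in sheared coordinates}

We regard the mixed spaces as $L^q(\R^3;\HH)$, with $\HH$ a separable Hilbert
space. By the Marcinkiewicz--Zygmund theorem \cite[Theorem 5.5.1]{Grafakos}, a
bounded linear map $L^q\to L^r$, with $q,r<\infty$, extends to $\HH$-valued
functions with comparable norm. Hence Sobolev's inequalities hold for such
functions. (For an embedding in $L^\infty$, apply H\"older's inequality to the
Bessel kernel.) Two changes of variables will be used.
\begin{itemize}
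\item[(a)] In the coordinates $(z,y)=(x-y,y)$, the operator $\nabla_x$ becomes
$\nabla_z$, and $\nabla_{x+y}$ becomes $\nabla_y$.
\item[(b)] In the coordinates $(x,y-x)$, the operator $\nabla_{x+y}$ becomes
$\nabla_x$, and the norm of $L^q_xL^2$ is unchanged. The same holds with $x$
and $y$ interchanged.
\end{itemize}
Sobolev's inequality in $\R^3$ now gives
\begin{gather}
\|f\|_{L^6_xL^2}+\|f\|_{L^6_yL^2}\lesssim\|\nabla_{x+y}f\|_{L^2},\label{sob1}\\
\|f\|_{L^6_zL^2}\lesssim\|\jb\Delta^{\frac12}f\|_{L^2},\qquad
\|\jb\Delta^{-\frac12}f\|_{L^2}\lesssim\|f\|_{L^{6/5}_zL^2},\label{sob2}\\
\|f\|_{L^\infty_zL^2}\lesssim\|A_xf\|_{L^6_zL^2}.\label{sob3}
\end{gather}
Here \eqref{sob1} uses (b), the others use (a), and the two inequalities in
\eqref{sob2} are dual to each other.

\begin{lemma}\label{mult}
The operators $A_xJ^{-1}$, $A_yJ^{-1}$, $J(A_x+A_y)^{-1}$ and $RJ^{-1}$ are
bounded on $L^q_xL^2$ and $L^q_yL^2$ for $1<q<\infty$, and so on $\Sxy$ and
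$\Sd$.
\end{lemma}

\begin{proof}
By Mikhlin's theorem for Hilbert space valued functions
\cite[Theorem 6.1.6]{BL}, a multiplier $m(\xi,\eta)$ is bounded on $L^q_xL^2$
if $|\partial_\xi^\mu m|\lesssim|\xi|^{-|\mu|}$ for each $\mu$, uniformly in
$\eta$. The first three symbols satisfy this condition. The fourth satisfies it
in the coordinates (b), that is, as a function of $(\zeta,\eta)$. The case of
$L^q_yL^2$ is symmetric.
\end{proof}

\begin{lemma}\label{product}
Let $1<r\le q_1,q_2<\infty$, and suppose that
$d=\frac1{q_1}+\frac1{q_2}-\frac1r$ lies in $[0,\frac16]$. For scalar $f$ and
$\HH$-valued $g$ on $\R^3$,
\begin{align*}
\|\jb\nabla^\alpha(fg)\|_{L^r}\lesssim
\|\jb\nabla^\alpha f\|_{L^{q_1}}\|\jb\nabla^\alpha g\|_{L^{q_2}}.
\end{align*}
\end{lemma}

\begin{proof}
Define $s_i\in(1,\infty]$ by $\frac1{s_i}=\frac1{q_i}-d$. For scalar $g$, the
Kato--Ponce inequality \cite[Theorem 1]{GO} bounds the left side by a multiple
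of
\begin{align*}
\|\jb\nabla^\alpha f\|_{L^{q_1}}\|g\|_{L^{s_2}}
+\|f\|_{L^{s_1}}\|\jb\nabla^\alpha g\|_{L^{q_2}},
\end{align*}
and Sobolev's inequality applies because $3d<\alpha$. For general $g$, extend
the linear map $\jb\nabla^\alpha f\jb\nabla^{-\alpha}:L^{q_2}\to L^r$ to
$\HH$-valued functions.
\end{proof}

\section{Estimates for the free Schr\"odinger equations}

Let
\begin{align*}
DF(t)=i\int_{-\infty}^te^{i(t-s)\Delta}F(s)\,ds,
\end{align*}
so that $\S DF=F$. As a convolution operator, $D$ commutes with $J$, $R$ and
$T$.

We use two standard theorems. The first is that of Keel and Tao
\cite[Theorem 10.1]{KT}. Let $U(t)$ be uniformly bounded from a Hilbert space
to $L^2(\Omega;\HH)$, and suppose
$\|U(t)U(s)^*\|_{L^1\to L^\infty}\lesssim|t-s|^{-3/2}$. Then, for admissible
$(p,q)$,
\begin{align*}
\|U(t)f\|_{L^pL^q}\lesssim\|f\|,\qquad
\Big\|\int_{s<t}U(t)U(s)^*F(s)\,ds\Big\|_{L^pL^q}\lesssim\|F\|_{L^2L^{6/5}}.
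\end{align*}
The second is the Christ--Kiselev lemma \cite{CK}. If $\int K(t,s)F(s)\,ds$
defines a bounded operator from $L^a(\R)$ to $L^b(\R)$ (with values in Banach
spaces) and $a<b$, then so does $\int_{s<t}K(t,s)F(s)\,ds$, with comparable
norm.

The next lemma is due to \cite{CGMZ}; see also \cite{Hong}.

\begin{lemma}\label{strichartz}
If $u=e^{it\Delta}u_0+DF+DG$, then
\begin{align*}
\|u\|_{\Sxy}+\|u\|_{L^2_tL^6_zL^2}\lesssim
\|u_0\|_{L^2}+\|F\|_{L^2_tL^{6/5}_zL^2}+\|G\|_{\Sd}.
\end{align*}
\end{lemma}

\begin{proof}
Take $\Omega=\R^3\times\{0,1\}$, $\HH=L^2(dy)$ and
$U(t)f(a,\theta;y)=(e^{it\Delta}f)(a+\theta y,y)$. The copy $\theta=0$ of
$\R^3$ carries the norm $L^q_xL^2$, and the copy $\theta=1$ carries
$L^q_zL^2$. The kernel of $U(s+t)U(s)^*$ is
\begin{align*}
(4\pi it)^{-3}\exp\Big(\frac i{4t}
\big(|a-a'+\theta y-\theta'y'|^2+|y-y'|^2\big)\Big).
\end{align*}
In the sum of squares, the only term containing both $y$ and $y'$ is
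$-2(1+\theta\theta')y\cdot y'$. So for fixed $(a,\theta)$ and $(a',\theta')$
the kernel is a rescaled Fourier transform between two unimodular factors, and
its norm on $\HH$ is $O(|t|^{-3/2})$. The Keel--Tao theorem, and the symmetry
between $x$ and $y$, give the bounds for $u_0$ and $F$. For $G$, compose the
homogeneous estimate with its dual and use the Christ--Kiselev lemma, which
applies since $p'<2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linGamma}]
The argument is that of \cite{GM2017,CHP}, in the manner of \cite{KM}. First
let $u=e^{it(\Delta_x-\Delta_y)}u_0$. A unitary operator in the inner variable
does not change the norm of $L^q_xL^2$ or $L^q_yL^2$. Hence the homogeneous
$\Sxy$ estimate of Lemma \ref{strichartz} holds for this flow too.

The Fourier transform of $u^z$ in $(t,y)$ is
\begin{align*}
\widetilde{u^z}(\tau,\zeta)=\frac c{|\zeta|}\int_\Pi
e^{iz\cdot\xi}\,\widehat{u_0}(\xi,\zeta-\xi)\,d\sigma(\xi),\qquad
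\Pi=\{\xi:2\xi\cdot\zeta=|\zeta|^2-\tau\}.
\end{align*}
Let $\xi^\perp$ be the component of $\xi$ orthogonal to $\zeta$. Both $|\xi|$
and $|\zeta-\xi|$ are at least $|\xi^\perp|$, and one of them is at least
$|\zeta|/2$. Therefore
$\jb\xi^{2\alpha}\jb{\zeta-\xi}^{2\alpha}\gtrsim
|\zeta|^{2\alpha-1}\jb{\xi^\perp}^{2\alpha+1}$. Since $2\alpha+1>2$, the
Cauchy--Schwarz inequality on the plane $\Pi$ gives
\begin{align*}
|\zeta|^{2\alpha}|\widetilde{u^z}(\tau,\zeta)|^2\lesssim
\frac1{|\zeta|}\int_\Pi|\widehat{Au_0}(\xi,\zeta-\xi)|^2d\sigma(\xi).
\end{align*}
Integrating, with $d\sigma\,d\tau=2|\zeta|\,d\xi$, we get
$\||\nabla|^\alpha u^z\|_{L^2(dt\,dy)}\lesssim\|Au_0\|_{L^2}$ uniformly in $z$.
The forcing term is again handled by duality and the Christ--Kiselev lemma,
applied for each fixed $z$ in the case of the last norm.
\end{proof}

We come to the main step. For $q=6$ and $q=\frac65$, let $Z_q$ be the Banach
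space with norm
\begin{align*}
\|u\|_{Z_q}=\|Tu\|_{L^2_tL^q_zL^2}+\|Ru\|_{L^2_tL^q_zL^2}.
\end{align*}
It involves only derivatives that commute with functions of $x-y$.

\begin{proposition}\label{exchange}
If $u=e^{it\Delta}u_0+DF+DG$, then
\begin{align*}
\|Ju\|_{\Sxy}+\|u\|_{Z_6}\lesssim
\|Ju_0\|_{L^2}+\|F\|_{Z_{6/5}}+\|JG\|_{\Sd}.
\end{align*}
\end{proposition}

\begin{proof}
Let $Q$ be the space-time multiplier with symbol
\begin{align*}
Q=\frac{\jb\omega^{\alpha/2}-\jb\tau^{\alpha/2}}{\omega+\tau}.
\end{align*}
This is the divided difference of $\jb{\cdot}^{\alpha/2}$ at $\omega$ and
$-\tau$. It is smooth, with bounded derivatives in $(\tau,\omega)$, so
$J-T=Q\S$ on tempered distributions. For $a\ge b>0$ we have
$a^{\alpha/2}-b^{\alpha/2}\le a^{\alpha/2-1}(a-b)$. Also
$|\jb\omega-\jb\tau|\le|\omega+\tau|$. Hence
\begin{align}
|Q|\le\lambda^{\frac\alpha2-1},\qquad\text{where }
\lambda=\max(\jb\tau,\jb\omega).\label{Qbound}
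\end{align}

Let $u_1=e^{it\Delta}Ju_0+DTF+DJG$. Applying $J-T=Q\S$ to the three terms of
$u$, we find
\begin{align*}
Ju=u_1+QF,\qquad Tu=u_1-QG.
\end{align*}
Lemma \ref{strichartz} gives the required bounds for $u_1$. It also bounds
$Ru=e^{it\Delta}Ru_0+DRF+DRG$, because $RJ^{-1}$ is bounded on $L^2$ and on
$\Sd$. It remains to prove
\begin{align*}
\|QF\|_{\Sxy}\lesssim\|F\|_{Z_{6/5}},\qquad
\|QG\|_{L^2_tL^6_zL^2}\lesssim\|JG\|_{\Sd}.
\end{align*}
By H\"older's inequality, only $p=2$ and $p=\infty$ need to be considered in
$\Sxy$. Below, $\|\cdot\|_2$ is the norm of $L^2(dt\,dx\,dy)$.

\emph{The term $QF$, $p=2$.} Since $|\zeta|\lesssim\lambda^{1/2}$ and
$\alpha<1$, \eqref{Qbound} gives
$|\zeta||Q|\lesssim\jb\zeta^\alpha\jb\omega^{-1/2}$. By \eqref{sob1} and
\eqref{sob2},
\begin{align*}
\|QF\|_{L^2_tL^6_xL^2}+\|QF\|_{L^2_tL^6_yL^2}
\lesssim\|\jb\Delta^{-\frac12}RF\|_2\lesssim\|RF\|_{L^2_tL^{6/5}_zL^2}.
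\end{align*}

\emph{The term $QF$, $p=\infty$.} By \eqref{Qbound},
\begin{align*}
\int|Q|^2\jb\tau^{-\alpha}d\tau\le
\jb\omega^{\alpha-2}\int_{|\tau|\le\jb\omega}|\tau|^{-\alpha}d\tau
+\int_{|\tau|>\jb\omega}\tau^{-2}d\tau\lesssim\jb\omega^{-1}.
\end{align*}
Fourier inversion and the Cauchy--Schwarz inequality in $\tau$, followed by
\eqref{sob2}, give
\begin{align*}
\|QF\|_{L^\infty_tL^2}\lesssim\|\jb\Delta^{-\frac12}TF\|_2
\lesssim\|TF\|_{L^2_tL^{6/5}_zL^2}.
\end{align*}

\emph{The term $QG$.} By linearity and symmetry we may assume
$JG\in L^{p'}_tL^{q'}_xL^2$, with $(p,q)$ admissible and $2<p<\infty$. By
\eqref{Qbound},
\begin{align*}
\jb\omega^{\frac12}|Q|\le\lambda^{-\frac12}\jb\omega^{\frac\alpha2}
\lesssim\jb\tau^{\frac1p-\frac12}\jb\xi^{-\frac2p}\jb\omega^{\frac\alpha2}.
\end{align*}
So \eqref{sob2} gives
\begin{align*}
\|QG\|_{L^2_tL^6_zL^2}\lesssim
\|\jb{\partial_t}^{\frac1p-\frac12}\jb{\nabla_x}^{-\frac2p}JG\|_2
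\lesssim\|JG\|_{L^{p'}_tL^{q'}_xL^2}.
\end{align*}
The last step is the dual of the Sobolev embeddings
$H^{\frac12-\frac1p}(\R)\subset L^p(\R)$ and
$H^{\frac2p}(\R^3)\subset L^q(\R^3)$.
\end{proof}

\section{Proof of Theorem \ref{linLambda}}

It is enough to bound the left side of \eqref{linest} by a multiple of
\begin{align*}
\kappa=\|JA_xu_0\|_{L^2}+\|JA_xG\|_{\Sd}.
\end{align*}
Indeed, the same bound with $A_y$ in place of $A_x$ then holds by symmetry. Let
$P=A_y(A_x+A_y)^{-1}$, and write $u$ as the sum of the solutions with data
$(Pu_0,PG)$ and $((1-P)u_0,(1-P)G)$. Use the $A_x$ bound for the first and the
$A_y$ bound for the second. Since
\begin{align*}
JA_xP=JA_y(1-P)=J(A_x+A_y)^{-1}A,
\end{align*}
Lemma \ref{mult} yields \eqref{linest}.

Let $K=A_xW(x-y)A_x^{-1}$. Duhamel's formula for $w=A_xu$ is
\begin{align}
w=e^{it\Delta}A_xu_0-D(hKw)+D(hA_xG).\label{duhamel}
\end{align}
We claim that, for every $w\in Z_6$,
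\begin{align}
\|hKw\|_{Z_{6/5}}\lesssim\delta\|w\|_{Z_6}.\label{Kest}
\end{align}
In the coordinates (a), $K=\jb{\nabla_z}^\alpha W(z)\jb{\nabla_z}^{-\alpha}$
acts in $z$ alone, while $h$, $T$ and $R$ act in $(t,y)$. For $L=T$ or $L=R$ we
have
\begin{align*}
\|LhKw\|_{L^2_tL^{6/5}_zL^2}
&\le\|KLhw\|_{L^{6/5}(dz)L^2(dt\,dy)}
\lesssim\delta\|Lhw\|_{L^6(dz)L^2(dt\,dy)}\\
&\lesssim\delta\|Lw\|_{L^6(dz)L^2(dt\,dy)}
\le\delta\|Lw\|_{L^2_tL^6_zL^2}.
\end{align*}
The first and last steps are Minkowski's inequality. The second is Lemma
\ref{product} with $q_1=r=\frac65$, $q_2=6$ and $\HH=L^2(dt\,dy)$. The third is
trivial for $L=R$. For $L=T$ it is the classical fact that multiplication by
$h$ is bounded on $H^s(\R)$ for $0\le s<\frac12$ \cite{Strichartz}, used with
$s=\frac\alpha2$. This proves \eqref{Kest}.

By \eqref{Kest} and Proposition \ref{exchange}, the map $w\mapsto D(hKw)$ has
norm at most $\frac12$ on $Z_6$ if $\delta$ is small. So \eqref{duhamel} has a
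solution with $\|w\|_{Z_6}\lesssim\kappa$. Proposition \ref{exchange}, with
$F=-hKw$, then gives $\|Jw\|_{\Sxy}\lesssim\kappa$. Because $W$ is bounded,
solutions of the equation for $u$ are unique in $L^\infty_{loc}L^2$, and hence
$u=A_x^{-1}w$. Now Lemma \ref{mult} and \eqref{sob3} give
\begin{align*}
&\|Au\|_{\Sxy}=\|A_yJ^{-1}Jw\|_{\Sxy}\lesssim\kappa,\\
&\|Ru\|_{L^2_tL^\infty_zL^2}+\|Tu\|_{L^2_tL^\infty_zL^2}
\lesssim\|w\|_{Z_6}\lesssim\kappa.
\end{align*}
Finally, since $\frac\alpha2>\frac14$, the operator
$|\partial_t|^{1/4}T^{-1}$ is convolution in $t$ with a finite measure
\cite[Chapter V, Sections 3.1 and 3.2]{Stein}. It is therefore bounded on
$L^2_tL^\infty_zL^2$. \qed

\section{Estimates for the nonlinear system}

Assume the hypotheses of Theorem \ref{main}. Write
$\bL=(\Lambda_c,\Lambda_p)$ and $\bG=(\Gamma_c,\Gamma_p)$. The norm of a pair
is the sum of the norms of its entries. We begin with two norms of $\bG$ that
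are controlled in advance:
\begin{align*}
\|F\|_{\M_1}=\|RF\|_{L^8_tL^\infty_zL^{4/3}},\qquad
\|F\|_{\M_2}=\|AF\|_{L^{4/(1-\alpha)}_tL^{4/(1+\alpha)}_xL^2}.
\end{align*}
It is the second one that makes smallness of the data unnecessary.

\begin{lemma}\label{apriorilemma}
Estimate \eqref{apriori} holds, and $\|\bG\|_{\M_1}+\|\bG\|_{\M_2}\lesssim1$.
\end{lemma}

\begin{proof}
Let $*$ be $c$ or $p$. We have $\Gamma_*(x,y)=(\psi_*(x),\psi_*(y))_\HH$, where
$\psi_c=\phi$ takes values in $\mathbb C$ and
$\psi_p(x)=N^{-1/2}\sh(k)(\cdot,x)$ takes values in $L^2(\R^3)$. In particular
$\rho=|\phi|^2+|\psi_p|^2$. Adding the inequalities
\begin{align*}
|\Gamma(x,y)|^2&\ge|\phi(x)\phi(y)|^2
-2|\phi(x)||\phi(y)||\psi_p(x)||\psi_p(y)|,\\
\rho(x)\rho(y)&\ge|\phi(x)\phi(y)|^2
+|\phi(x)|^2|\psi_p(y)|^2+|\phi(y)|^2|\psi_p(x)|^2,
\end{align*}
we see that $\rho_2\ge0$. Hence
$\|\psi_c\|_{H^1}^2+\|\psi_p\|_{H^1}^2\le\tr\Gamma+E$. With \eqref{morawetz},
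this gives
\begin{align*}
\|\psi_*\|_{L^\infty_tH^1}+\|\psi_*\|_{L^4_tL^4}\lesssim1
\end{align*}
on $t\ge0$. For $t<0$ the same representation of $\Gamma_*$ holds with
$\psi_*(t)=e^{it\Delta_x}\psi_*(0)$, and the same bound follows from the
$L^4L^3$ Strichartz estimate and Sobolev's inequality. Thus
$m(t)=\|\psi_*(t)\|_{L^4}$ is bounded in $L^4(\R)\cap L^\infty(\R)$.

For all $t$ and $z$, H\"older's inequality gives
\begin{align*}
\|\jb\nabla^\alpha\Gamma_*^z\|_{L^{4/3}}\lesssim
\|\Gamma_*^z\|_{L^{4/3}}+\|\nabla\Gamma_*^z\|_{L^{4/3}}
\lesssim\|\psi_*\|_{H^1}\|\psi_*\|_{L^4}\lesssim m(t).
\end{align*}
Taking the $L^8(dt)$ norm proves \eqref{apriori} and the $\M_1$ bound. Next,
$A\Gamma_*(x,y)$ is the inner product of $\jb\nabla^\alpha\psi_*(x)$ and
$\jb\nabla^\alpha\psi_*(y)$. By complex interpolation between $L^4$ and $H^1$,
\begin{align*}
\|A\Gamma_*\|_{L^{4/(1+\alpha)}_xL^2}
\le\|\jb\nabla^\alpha\psi_*\|_{L^{4/(1+\alpha)}}\|\psi_*\|_{H^\alpha}
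\lesssim\|\psi_*\|_{L^4}^{1-\alpha}\|\psi_*\|_{H^1}^{1+\alpha}
\lesssim m(t)^{1-\alpha}.
\end{align*}
Since $m$ is bounded in $L^4(\R)$, this proves the $\M_2$ bound.
\end{proof}

Each nonlinear term in \eqref{eq1}--\eqref{eq4} is built from one of the forms
\begin{align*}
\int V_N(z)F^0(x-z)\,G(x,y)\,dz,\qquad
\int V_N(z)F^z(x-z)\,G(x-z,y)\,dz.
\end{align*}
The first is $(V_N*\rho)(x)G$ when $F=\Gamma$, and the second is
$(V_NF)\circ G$. Let $B(F,G)$ denote any fixed linear combination of these
forms in the entries of $F$ and $G$ and their conjugates, where $x$ and $y$ may
also be interchanged in the result. The right sides of \eqref{eq1},
\eqref{eq2} and of \eqref{eq3}, \eqref{eq4} are then, respectively,
\begin{align}
G_\Lambda=B(\bG,\bL)+B(\bL,\bG),\qquad G_\Gamma=B(\bG,\bG)+B(\bL,\bL).
\label{structure}
\end{align}
Let $\|F\|_\CC=\sup_z\|F^z\|_{L^2_tH^\alpha}$, and note that
$\|F\|_\CC\le\|RF\|_{L^2_tL^\infty_zL^2}\le\|F\|_X$.

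\begin{lemma}\label{bilinear}
On any time interval, with constants independent of the interval,
\begin{align}
\|AB(F,G)\|_{\Sd}&\lesssim\|F\|_{\M_1}\|AG\|_{L^2_tL^6_xL^2},\label{B1}\\
\|AB(F,G)\|_{\Sd}&\lesssim\|F\|_{\CC}\|G\|_{\M_2},\label{B2}\\
\|AB(F,G)\|_{\Sd}&\lesssim\|F\|_{\CC}\|AG\|_{L^8_tL^{12/5}_xL^2}.\label{B3}
\end{align}
The norms of $AG$ in \eqref{B1} and \eqref{B3} are at most $\|AG\|_{\Sxy}$.
\end{lemma}

\begin{proof}
Conjugation preserves all the norms, and interchanging $x$ and $y$ preserves
$A$ and $\Sd$. Since $\|V_N\|_{L^1}=\|v\|_{L^1}$, it suffices to estimate the
two products for fixed $z$. The operator $A_y$ falls on $G$ only. Apply Lemma
\ref{product} in $x$, with $f$ a translate of $F^0$ or $F^z$, with $g$ a
translate of $A_yG$, and with $\HH=L^2(dy)$. Then use H\"older's inequality in
$t$. The exponents are as follows, with $r=q'$.
\begin{align*}
\renewcommand{\arraystretch}{1.5}
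\begin{array}{c|cccc|c}
 &q_1&q_2&r&d&1/p'\\ \hline
\eqref{B1}&\frac43&6&\frac43&\frac16&\frac18+\frac12\\
\eqref{B2}&2&\frac4{1+\alpha}&\frac6{4+\alpha}&\frac{1+\alpha}{12}
 &\frac12+\frac{1-\alpha}4\\
\eqref{B3}&2&\frac{12}5&\frac43&\frac16&\frac12+\frac18
\end{array}
\end{align*}
In each row $(p,q)$ is one of the two pairs defining $\Sd$. The last assertion
holds because $(2,6)$ and $(8,\frac{12}5)$ are admissible.
\end{proof}

From now on $N\ge N_0$. Write $\partial=\nabla_{x+y}$, which commutes with
$V_N(x-y)$. Let $\mu$ be a multi-index and $I=[t_0,t_1]\subset[0,\infty)$. We
apply the estimates of Section \ref{statement} with initial time $t_0$ and with
the forcing terms cut off to $I$. The cut-off does not change the solution on
$I$. Theorem \ref{linLambda} applies to $\Lambda_c$ with $W=0$, and to
$\Lambda$ with $W=V_N/N$ (add \eqref{eq1} and \eqref{eq2}). Since
$\Lambda_p=\Lambda-\Lambda_c$, we obtain
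\begin{align}
\|\partial^\mu\bL\|_{X(I)}&\lesssim\|A\partial^\mu\bL(t_0)\|_{L^2}
+\|A\partial^\mu G_\Lambda\|_{\Sd(I)}.\label{locL}
\end{align}
Proposition \ref{linGamma} gives
\begin{align}
\|\partial^\mu\bG\|_{Y(I)}&\lesssim\|A\partial^\mu\bG(t_0)\|_{L^2}
+\|A\partial^\mu G_\Gamma\|_{\Sd(I)}.\label{locG}
\end{align}

\begin{theorem}\label{step1}
$\|\bL\|_{X([0,\infty))}+\|\bG\|_{Y([0,\infty))}\lesssim1$.
\end{theorem}

\begin{proof}
Fix $t_*<\infty$ and $\epsilon>0$. The time exponents in $\M_1$ and $\M_2$ are
finite. By Lemma \ref{apriorilemma} we can therefore cut $[0,t_*]$ into
intervals $I=[t_0,t_1]$ on which
\begin{align*}
\|\bG\|_{\M_1(I)}+\|\bG\|_{\M_2(I)}\le\epsilon,
\end{align*}
and the number of intervals is bounded independently of $N$ and $t_*$. Use
\eqref{locL} with $\mu=0$, estimating $B(\bG,\bL)$ by \eqref{B1} and
$B(\bL,\bG)$ by \eqref{B2}:
\begin{align*}
\|\bL\|_{X(I)}\le C\|A\bL(t_0)\|_{L^2}+C\epsilon\|\bL\|_{X(I)}.
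\end{align*}
For $C\epsilon\le\frac12$ the last term is absorbed. The left side controls
$\|A\bL(t_1)\|_{L^2}$, so we can pass from one interval to the next. Letting
$t_*\to\infty$ gives the bound for $\bL$.

Now use \eqref{locG}, estimating $B(\bG,\bG)$ by \eqref{B1} and $B(\bL,\bL)$ by
\eqref{B3}:
\begin{align*}
\|\bG\|_{Y(I)}\le C\|A\bG(t_0)\|_{L^2}+C\epsilon\|\bG\|_{Y(I)}
+C\|\bL\|_{X(I)}^2.
\end{align*}
The last term has just been bounded, and we conclude in the same way.

Both iterations start from bounded data. Indeed
$\|A\Gamma_*(0)\|_{L^2}\le\|\psi_*(0)\|_{H^\alpha}^2$ and
$\|A\Lambda_c(0)\|_{L^2}=\|\phi(0)\|_{H^\alpha}^2$, while $\|A\Lambda(0)\|_{L^2}$
is bounded by \eqref{datahyp}.
\end{proof}

\section{Higher order derivatives and end of the proof}

\begin{theorem}\label{step2}
If \eqref{derivhyp} holds, then
$\|\partial^\mu\bL\|_{X([0,\infty))}+\|\partial^\mu\bG\|_{Y([0,\infty))}
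\lesssim1$ for $|\mu|\le j_0$.
\end{theorem}

\begin{proof}
Let $U=(\bL,\bG)$ and
\begin{align*}
\N_j(I)=\sum_{|\mu|=j}\big(\|\partial^\mu\bL\|_{X(I)}
+\|\partial^\mu\bG\|_{Y(I)}\big).
\end{align*}
For $i\ge1$ we have
$|\zeta|^i\jb\zeta^\alpha\lesssim|\zeta|^\alpha+|\zeta|^{\alpha+i}$, so
\begin{align}
\|\partial^\nu U\|_{\CC(I)}\lesssim\N_0(I)+\N_{|\nu|}(I)\qquad(\nu\ne0).
\label{Cbound}
\end{align}

We use induction on $j$, the case $j=0$ being Theorem \ref{step1}. By that
theorem and Lemma \ref{apriorilemma}, we can cut $[0,t_*]$ into a bounded number
of intervals $I=[t_0,t_1]$ on each of which
\begin{align*}
\|\bG\|_{\M_1}+\|R\bL\|_{L^2_tL^\infty_zL^2}+\|AU\|_{L^8_tL^{12/5}_xL^2}
\le\epsilon.
\end{align*}
The forms $B$ commute with simultaneous translation of $x$ and $y$, so
$\partial B(F,G)=B(\partial F,G)+B(F,\partial G)$. Apply $\partial^\mu$, with
$|\mu|=j\ge1$, to \eqref{structure}. Four kinds of terms appear, and their
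norms $\|A\,\cdot\,\|_{\Sd(I)}$ are as follows.
\begin{itemize}
\item $B(\bG,\partial^\mu U)$ is $O(\epsilon\N_j(I))$, by \eqref{B1}.
\item $B(\bL,\partial^\mu U)$ is $O(\epsilon\N_j(I))$, by \eqref{B3}.
\item $B(\partial^\mu U,U)$ is $O(\epsilon+\epsilon\N_j(I))$, by \eqref{B3} and
\eqref{Cbound}.
\item $B(\partial^\nu U,\partial^{\mu-\nu}U)$ with $0<|\nu|<j$ is $O(1)$, by
\eqref{B3}, \eqref{Cbound} and the induction hypothesis.
\end{itemize}
Hence \eqref{locL} and \eqref{locG} give
\begin{align*}
\N_j(I)\le C\sum_{|\mu|=j}\|A\partial^\mu U(t_0)\|_{L^2}+C\epsilon\N_j(I)+C.
\end{align*}
Absorb the middle term, iterate over the intervals starting from
\eqref{derivhyp}, and let $t_*\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is in Lemma \ref{apriorilemma}. Let $|\mu|\le j_0$, where $j_0=0$ for
part (ii). Theorems \ref{step1} and \ref{step2} imply
\begin{align*}
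\|A\partial^\mu G_\Lambda\|_{\Sd([0,\infty))}
+\|A\partial^\mu G_\Gamma\|_{\Sd([0,\infty))}\lesssim1.
\end{align*}
Here we use \eqref{B1} when the first factor is an undifferentiated $\bG$, and
\eqref{B3} otherwise. Now apply Theorem \ref{linLambda} and Proposition
\ref{linGamma} once more, on the whole time axis:
\begin{align*}
\|\partial^\mu\bL\|_X
+\||\partial_t|^{\frac14}\partial^\mu\bL\|_{L^2_tL^\infty_zL^2}
+\|\partial^\mu\bG\|_Y\lesssim1.
\end{align*}
In this way the nonlocal operator $|\partial_t|^{1/4}$ is never restricted to
an interval.

It remains to replace the derivatives $\partial^\mu$, $|\mu|\le j$, by
$|\nabla_{x+y}|^j$ or $\jb{\nabla_{x+y}}^j$. In the last three norms of
\eqref{mainest} this is Plancherel's theorem for fixed $t$ and $z$. In $\Sxy$
it follows from the boundedness of the Riesz transforms on $L^q(\R^3;\HH)$,
$2\le q\le6$, in the coordinates (b).
\end{proof}

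\begin{remark}\label{example}
Part (iii) would be false if \eqref{derivhyp} were assumed only for the sums
$\Lambda$ and $\Gamma$, even with a small pair part. Let $e_0$ be a real
Schwartz function with $\|e_0\|_{L^2}=1$ and $\widehat{e_0}$ supported in the
unit ball. Let $M=N^{1/4}$ be large and $b=M^{-2}$. Define real functions
$e_1,e_2$ by $e_1+ie_2=\sqrt2\,e^{iMx^1}e_0$, where $x^1$ is the first
coordinate. Then $e_0,e_1,e_2$ are orthonormal. At $t=0$ take
\begin{align*}
\Gamma&=(1-2b)\,e_0\otimes e_0+b\,(e_1\otimes e_1+e_2\otimes e_2),\\
\phi&=\Gamma^{1/2}\big(\sqrt{1-b}\,e_0+\sqrt b\,e_1\big).
\end{align*}
On the span of the $e_i$, the kernel $\Gamma_p=\Gamma-\phi\otimes\phi$ is a
real nonnegative matrix of size $O(b)$. It corresponds to
$k=\operatorname{arsinh}\sqrt{N\Gamma_p}$, for which
\begin{align*}
\Lambda-\Gamma=(\Gamma_p^2+\Gamma_p/N)^{1/2}-\Gamma_p
\end{align*}
is a matrix of size $O(1/N)$. Also
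$\Gamma=e_0(x)e_0(y)\big(1-2b+2b\cos M(x^1-y^1)\big)$. It follows that
\eqref{datahyp} holds, that \eqref{derivhyp} holds for $F=\Lambda,\Gamma$ and
$j\le2$, and that $\|A\Gamma_p\|_{L^2}\lesssim N^{-(1-\alpha)/2}$. But the
$e_0\otimes e_1$ component of $\Lambda_c$ gives
$\|A|\nabla_{x+y}|^2\Lambda_c(0)\|_{L^2}\gtrsim bM^{\alpha+2}=M^\alpha$, which
is unbounded.
\end{remark}

\end{document}
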